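\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand\nc\newcommand
\nc\ben{\begin{enumerate}[label=\textup{(\roman*)},leftmargin=9mm]}
\nc\een{\end{enumerate}}
\nc\pf{\begin{proof}}
\nc\epf{\end{proof}}
\renewcommand\P{\mathcal P}
\nc\Pfd{\P^{\operatorname{fd}}}
\nc\B{\mathcal B}
\nc\I{\mathcal I}
\nc\J{\mathcal J}
\nc\T{\mathcal T}
\nc\C{\mathcal C}
\nc\PT{\mathcal{PT}}
\nc\PB{\mathcal{PB}}
\nc\RP{\mathcal{RP}}
\nc\V{\mathbf V}
\nc\Vfd{\mathbf V^{\operatorname{fd}}}
\nc\R{\mathrel{\mathscr R}}
\nc\RU{\mathrel{\mathscr R^U}}
\nc\leqR{\leq_{\mathscr R}}
\nc\leqL{\leq_{\mathscr L}}
\nc\id{\operatorname{id}}
\nc\dom{\operatorname{dom}}
\nc\codom{\operatorname{codom}}
\nc\coker{\operatorname{coker}}
\nc\Up{\operatorname{Up}}
\nc\Low{\operatorname{Low}}
\nc\al\alpha
\nc\be\beta
\nc\ga\gamma
\nc\ve\varepsilon
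\nc\Ga\Gamma
\nc\sub\subseteq
\nc\sm\setminus
\nc\tr\triangleright
\nc\set[2]{\{#1:#2\}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\title{Ehresmann structures on partition monoids:\\ classification, identities and embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
East and Gray proved that the partition monoid $\P_X$ is Ehresmann with respect to the semilattice of the dual symmetric inverse monoid. We show that for $|X|\geq3$, finite or infinite, no other non-trivial semilattice gives even a one-sided Ehresmann structure. If the idempotents are not required to commute, then there are exactly four two-sided (DRC) structures. We also determine the identities of the Ehresmann monoids $\P_X$. Those involving one unary operation all follow from the Ehresmann axioms, whereas those involving both have no finite basis and are PSPACE-complete to recognise. We answer an embedding question of East and Gray in the negative, and show that embeddability of a finite restriction semigroup in a partition monoid is undecidable. Finally, we classify the Ehresmann structures on rook partition, (partial) Brauer and full transformation monoids.
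\end{abstract}

\tableofcontents

\section{Introduction}

Each element of an Ehresmann semigroup has a ``domain'' and a ``range''. These are drawn from a distinguished semilattice of idempotents, and they behave much as the domain and range of a binary relation do. Lawson \cite{Lawson} introduced these semigroups in order to extend the correspondence between inverse semigroups and inductive groupoids. He also considered a wider class, in which the distinguished idempotents need not commute; its members are now called DRC-semigroups \cite{Stokes,EFMS}. In both cases the idempotents are part of the data, so one may ask how many such structures a given semigroup has.

East and Gray \cite{EG} examined two semilattices in the partition monoid $\P_X$: the idempotents $E$ of the symmetric inverse monoid, and the idempotents $F$ of the dual symmetric inverse monoid. Their main theorem \cite[Theorem 4.8]{EG} is that $\P_X$ is $F$-Ehresmann, and they showed that it is not $E$-Ehresmann for $|X|\geq2$. They also identified a right-restriction submonoid $\Pfd_X$, and asked whether every (regular) right-restriction Ehresmann semigroup embeds in some $\Pfd_X$.

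Later work has built on this structure. Margolis and Stein \cite{MS} studied the associated algebras, as well as embeddings in partial transformation monoids. Carroll, East and Fresacher \cite{CEF} gave presentations for the finite monoids $\Pfd_X$. East, Johnson and Kambites \cite{EJK} represented partitions faithfully by binary relations. To our knowledge, it has not been determined which other structures $\P_X$ carries, nor which further laws the known one obeys.

The present article sharpens the theorem of East and Gray in both of these directions, and settles their embedding question.
\begin{itemize}[leftmargin=5mm]
\item For $|X|\geq3$, the monoid $\P_X$ is left or right $U$-Ehresmann if and only if $U=\{1\}$ or $U=F$ (Theorem \ref{t:Ehr}). Commutativity can be dropped altogether: we describe all sets of idempotents satisfying the one-sided axioms (Theorem \ref{t:left}), and show that there are exactly four DRC structures for $|X|\geq2$ (Theorem \ref{t:DRC}). One of the four appears to be new, and is the smallest containing the ``failed'' semilattice $E$.
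\item We give a criterion for an identity to hold in all the Ehresmann monoids $\P_X$ (Proposition \ref{p:crit}). With one unary operation, the Ehresmann axioms account for every such identity (Theorem \ref{t:one}). With both, no finite set of identities does (Theorem \ref{t:NFB}), and checking identities is PSPACE-complete (Theorem \ref{t:PSPACE}). By comparison, the identities of all Ehresmann semigroups can be checked in quadratic time \cite{Kam1,KK}.
\item The embedding question has a negative answer, even for finite regular monoids, and even if only one unary operation is to be preserved. Moreover, embeddability of finite restriction semigroups is undecidable (Corollaries \ref{c:no} and \ref{c:undec}).
\end{itemize}

The article is arranged as follows. Section \ref{s:pre} collects definitions and known facts. Sections \ref{s:class}, \ref{s:id} and \ref{s:emb} treat the three topics above, in that order. Section \ref{s:other} extends the classification of Ehresmann structures to the other diagram monoids considered in \cite{EG}, and to full transformation monoids, and ends with some open problems.

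\section{Ehresmann semigroups and partition monoids}\label{s:pre}

\subsection{Ehresmann and DRC structures}

Let $U$ be a set of idempotents of a semigroup $S$. Write $a\RU b$ if $a$ and $b$ have the same left identities in $U$. We call $U$ \emph{left admissible} if:
\begin{enumerate}[label=\textup{(L\arabic*)},leftmargin=12mm]
\item every $\RU$-class contains exactly one element of $U$;
\item $\RU$ is a left congruence.
\end{enumerate}
The element of $U$ in the class of $a$ is then denoted $a^+$. \emph{Right admissible} sets and the operation $a\mapsto a^*$ are defined dually.

The semigroup $S$ is \emph{left $U$-Ehresmann} if $U$ is a left admissible semilattice, and similarly on the right. It is \emph{$U$-Ehresmann} if both hold. In that case we regard $S$ as an algebra $(S,\cdot,{}^+,{}^*)$ of type $(2,1,1)$; these algebras form a variety. Such an $S$ is \emph{right-restriction} if $Ua\sub aU$ for all $a\in S$, and \emph{restriction} if $Ua=aU$ for all $a\in S$.

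A \emph{DRC structure} on $S$ is a left and right admissible set $U$ that is \emph{reduced}, meaning that $fe=e\Leftrightarrow ef=e$ for $e,f\in U$. We write $e\leq f$ when these equalities hold. This is Lawson's formulation \cite{Lawson}; an equational one is given in \cite{Stokes,EFMS}. Every semilattice is reduced.

We use Green's preorders $\leqR$ and $\leqL$. If $e$ is idempotent, then $a\leqR e$ just means $ea=a$, so this condition does not depend on the ambient semigroup.

Suppose $U$ is left admissible. Then $b^+b=b$ for all $b$, so $1\in U$ if $S$ is a monoid. Distinct elements of $U$ are never $\R$-related, since ${\R}\sub{\RU}$. Finally, (L2) gives $ab\RU ab^+$, that is,
\begin{equation}\label{e:key}
ab\leqR e\ \Leftrightarrow\ ab^+\leqR e\qquad\text{for all $a,b\in S$ and $e\in U$.}
\end{equation}

\subsection{Partition monoids}

Let $X'=\set{x'}{x\in X}$ be a disjoint copy of a set $X$. The elements of $\P_X$ are the set partitions of $X\cup X'$. We call the points of $X$ \emph{upper} and those of $X'$ \emph{lower}. The \emph{product graph} of $\al,\be\in\P_X$ is formed by identifying each lower point $x'$ of $\al$ with the upper point $x$ of $\be$, naming the result $x''$, and joining any two points that share a block of $\al$ or of $\be$. The blocks of $\al\be$ are the non-empty intersections of its components with $X\cup X'$. Interchanging upper and lower points gives an involution $\al\mapsto\al^\circ$, and $\al\al^\circ\al=\al$.

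A \emph{transversal} is a block meeting both $X$ and $X'$, and the \emph{rank} of $\al$ is its number of transversals. We write $\ker(\al)$ for the equivalence that $\al$ induces on $X$, and $\dom(\al)$ for the set of upper points lying in transversals. We write $\Up(\al)$ for the set of blocks contained in $X$. Put
\[
\coker(\al)=\ker(\al^\circ),\qquad \codom(\al)=\dom(\al^\circ),\qquad \Low(\al)=\Up(\al^\circ).
\]
By \cite[Lemma 3.1]{FL} (see also \cite[Proposition 4.2]{EG}),
\begin{equation}\label{e:R}
\al\leqR\be\ \Leftrightarrow\ \ker(\be)\sub\ker(\al)\text{ and }\Up(\be)\sub\Up(\al).
\end{equation}
We use this and its dual freely.

Let $P$ be the set of partitions $e$ for which $\Up(e)=\Low(e)$ and every transversal has the form $A\cup A'$. These are idempotents fixed by ${}^\circ$, and each $\R$-class contains exactly one of them. Two subsets of $P$ will be important.
\begin{itemize}[leftmargin=5mm]
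\item $F$ consists of the partitions $\id_\ve=\set{A\cup A'}{A\in X/\ve}$, for equivalences $\ve$ on $X$. It is a semilattice, as $\id_\ve\id_\eta=\id_{\ve\vee\eta}$.
\item $N$ consists of the elements of $P$ whose transversals all have the form $\{x,x'\}$. For each family $\C$ of pairwise disjoint non-empty subsets of $X$, there is exactly one $\nu_\C\in N$ with $\Up(\nu_\C)=\C$.
\end{itemize}
The semilattice $E$ consists of those $\nu_\C$ for which every member of $\C$ is a singleton. We write $\nabla$ for the universal equivalence, and $\ve_{xy}$ for the equivalence whose only non-trivial class is $\{x,y\}$.

The partitions with kernel and cokernel $\ve$ form a copy of the symmetric inverse monoid $\I_{X/\ve}$ \cite[Proposition 4.13]{EG}. Its idempotents are partial identities, so
\begin{equation}\label{e:P}
e=e^2\text{ and }\ker(e)=\coker(e)\ \Rightarrow\ e\in P.
\end{equation}

We also need the submonoids
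\[
\Pfd_X=\set{\al\in\P_X}{\dom(\al)=X}\qquad\text{and}\qquad\J_X=\set{\al\in\Pfd_X}{\codom(\al)=X}.
\]
The second is the dual symmetric inverse monoid, and its set of idempotents is $F$. Every inverse semigroup embeds in some $\J_X$ \cite{FLe}. We always equip inverse semigroups with $a^+=aa^{-1}$ and $a^*=a^{-1}a$, and these operations are preserved by such an embedding. The full transformation monoid $\T_X$ is identified with the set of elements of $\Pfd_X$ with trivial cokernel.

\begin{thm}[{East and Gray \cite[Theorem 4.8]{EG}}]\label{t:EG}
The monoid $\P_X$ is $F$-Ehresmann, with $\al^+=\id_{\ker(\al)}$ and $\al^*=\id_{\coker(\al)}$. \qed
\end{thm}

\section{Classification}\label{s:class}

\subsection{One-sided structures}

The classification rests on the following observation: if a left admissible set retains any information of one of the two kinds in \eqref{e:R}, then it retains all of it.

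\begin{lemma}\label{l:all}
Let $U$ be left admissible in $\P_X$.
\ben
\item If some $e\in U$ has a transversal with at least two upper points, then $\ker(\be^+)=\ker(\be)$ for all $\be\in\P_X$.
\item If some $e\in U$ has $\Up(e)\neq\varnothing$, then $\Up(\be^+)=\Up(\be)$ for all $\be\in\P_X$.
\een
\end{lemma}

\pf
Since $\be\leqR\be^+$, we always have $\ker(\be^+)\sub\ker(\be)$ and $\Up(\be^+)\sub\Up(\be)$.

(i). Let $x$ and $y$ be distinct upper points of a transversal of $e$, and let $(u,v)\in\ker(\be)$ with $u\neq v$. Let $\al$ have as its blocks
\[
\{x,u'\},\qquad(\dom(e)\sm\{x\})\cup\{v'\},
\]
the members of $\Up(e)$, and lower singletons. Then $\dom(e)$ lies in one block of $\al\be$, and $\Up(e)\sub\Up(\al\be)$. Thus $\al\be\leqR e$. By \eqref{e:key} we have $\al\be^+\leqR e$, so $(x,y)\in\ker(\al\be^+)$. In the product graph of $\al$ and $\be^+$, the only middle vertices incident with edges of $\al$ are $u''$ and $v''$. A path from $x$ to $y$ must therefore join them within $\be^+$, and so $(u,v)\in\ker(\be^+)$.

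(ii). Let $C\in\Up(e)$ and $D\in\Up(\be)$. Let $\al$ have as its blocks $C\cup D'$, the $\ker(e)$-classes other than $C$, and lower singletons. Every $\ker(e)$-class is a block of $\al\be$, so $\al\be\leqR e$. By \eqref{e:key}, $C$ is a block of $\al\be^+$. It follows that no point of $D$ lies in $\dom(\be^+)$. So $D$ meets a member of $\Up(\be^+)$. That member is a block of $\be$, and hence equals $D$.
\epf

\begin{thm}\label{t:left}
A set $U$ of idempotents of $\P_X$ is left admissible if and only if, for some $Q\in\{\{1\},F,N,P\}$, it consists of exactly one idempotent from each $\R$-class that meets $Q$. In these four cases respectively, $\al\RU\be$ holds
\[
\text{always},\qquad\text{iff }\ker(\al)=\ker(\be),\qquad\text{iff }\Up(\al)=\Up(\be),\qquad\text{iff }\al\R\be.
\]
\end{thm}

\pf
Suppose $U$ is left admissible. If the hypothesis of Lemma \ref{l:all}(i) fails, then every transversal of every $\be^+$ has just one upper point. If that of (ii) fails, then $\Up(\be^+)=\varnothing$ for every $\be$. So according as neither hypothesis holds, only (i), only (ii), or both, every $\be^+$ is $\R$-related to
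\[
1,\qquad\id_{\ker(\be)},\qquad\nu_{\Up(\be)},\qquad\text{or}\qquad\be.
\]
Since $U=\set{\be^+}{\be\in\P_X}$, and no two of its elements are $\R$-related, $U$ has the stated form.

Conversely, suppose $U$ has this form. The condition $\al\leqR e$ depends only on the $\R$-class of $e$. Also, $\al\leqR\id_\ve$ if and only if $\ve\sub\ker(\al)$, and $\al\leqR\nu_\C$ if and only if $\C\sub\Up(\al)$. This gives the description of $\RU$, and (L1) follows.

Condition (L2) is clear for $\{1\}$ and $P$, and is part of Theorem \ref{t:EG} for $F$. For $N$, we must show that $\Up(\theta\al)$ depends only on $\theta$ and $\Up(\al)$. Form the graph on $X\cup X''$ whose edges come from $\theta$ and from the members of $\Up(\al)$. The members of $\Up(\theta\al)$ are the non-empty intersections with $X$ of those components that contain no $x''$ with $x\in\dom(\al)$. Since $\dom(\al)=X\sm\bigcup\Up(\al)$, we are done.
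\epf

For $|X|\geq2$ the four sets are distinct, and we call $Q$ the \emph{left type} of $U$. The \emph{right type} of a right admissible set is defined dually.

\subsection{Ehresmann structures}

\begin{lemma}\label{l:comm}
Let $U$ be any semilattice in $\P_X$.
\ben
\item If $e,f\in U$, then each member of $\Up(e)$ is equal to or disjoint from each member of $\Up(f)$.
\item If $|X|\geq3$, if $U\sub\Pfd_X$, and if every equivalence on $X$ is the kernel of an element of $U$, then $U=F$.
\een
\end{lemma}

\pf
(i). The sets in question are all blocks of $ef=fe$.

(ii). If $e\in U$ has kernel $\ve$, then $e\R\id_\ve$, so $e\id_\ve=\id_\ve$. In particular, each block of $e$ lies in a block of $\id_\ve$.

First take $\ve=\ve_{xy}$, and suppose $e\neq\id_\ve$. After interchanging $x$ and $y$ if necessary, the blocks of $e$ are $\{x,y,y'\}$, $\{x'\}$, and $\{w,w'\}$ for $w\neq x,y$. Choose $z\neq x,y$, and $f\in U$ with kernel $\ve_{xz}$. Since $\{x'\}$ is a block of $e$, we have $\ker(ef)=\ve_{xy}$. But $(x,z)\in\ker(fe)$, a contradiction. So $\id_{\ve_{xy}}\in U$ for all $x\neq y$.

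Now let $e\in U$ have arbitrary kernel $\ve$. For $(x,y)\in\ve$ with $x\neq y$ we have $e=\id_{\ve_{xy}}e=e\id_{\ve_{xy}}$. Hence $\ve\sub\coker(e)$, and so $e=e\id_\ve=\id_\ve$.
\epf

\begin{thm}\label{t:Ehr}
Let $U$ be a semilattice in $\P_X$.
\ben
\item If $|X|\geq3$, then $\P_X$ is left $U$-Ehresmann if and only if $U=\{1\}$ or $U=F$. The same holds on the right.
\item If $|X|=2$, then $\P_X$ is left $U$-Ehresmann if and only if $U=\{1\}$ or $U=\{1,e\}$, where $e$ is $\id_\nabla$ or one of the two constant transformations.
\item If $|X|\geq2$, then $\P_X$ is $U$-Ehresmann if and only if $U=\{1\}$ or $U=F$.
\een
\end{thm}

\pf
A set of left type $N$ or $P$ has elements with blocks $\{x\}$ and $\{x,y\}$, where $x\neq y$. By Lemma \ref{l:comm}(i) it is not a semilattice. Part (i) now follows from Theorem \ref{t:left}, Lemma \ref{l:comm}(ii) and duality. For $|X|=2$, the sets of left type $F$ are the three sets $\{1,e\}$ listed in (ii), and each is a semilattice. Only $F$ occurs in both this list and its dual, which gives (iii).
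\epf

When $|X|=1$, the monoid $\P_X=E$ is a two-element semilattice, and both $\{1\}=F$ and $E$ give Ehresmann structures.

\subsection{DRC structures}

\begin{thm}\label{t:DRC}
For $|X|\geq2$, the DRC structures on $\P_X$ are precisely $\{1\}$, $F$, $N$ and $P$.
\end{thm}

\pf
The four sets are left admissible by Theorem \ref{t:left}. They are fixed pointwise by the involution, so they are also right admissible and reduced.

Conversely, let $U\neq\{1\}$ be a DRC structure. We exploit the fact that the order $\leq$ on $U$ is the restriction of both $\leqR$ and $\leqL$.

Sets of type $N$ or $P$ contain elements of rank $0$, and sets of type $F$ do not. So if either type of $U$ is $F$, then both are. In this case $U$ consists of idempotents of $\J_X$, and $U=F$.

Assume from now on that both types lie in $\{N,P\}$. Let $z\in U$ have rank $0$. If the left type is $P$, then by \eqref{e:R} the rank $1$ elements of $U$ above $z$ correspond to the ways of choosing one $\ker(z)$-class as the domain. So there are $|X/\ker(z)|\geq1$ of them. If the left type is $N$, then the element $z$ with $\Up(z)=\{X\}$ lies below only itself and $1$, neither of which has rank $1$. The dual statements also hold, so the left and right types agree.

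\medskip\noindent\emph{Type $P$.} The count just made, and its dual, give $|X/\ker(z)|=|X/\coker(z)|$ for every $z\in U$ of rank $0$. Hence $\zeta=\{X,X'\}$ belongs to $U$. For $e\in U$, we have
\[
\dom(e)=X\ \Leftrightarrow\ e>\zeta\ \Leftrightarrow\ \codom(e)=X.
\]
So the element of $U$ in the $\R$-class of $\id_\ve$ lies in $\J_X$, and is $\id_\ve$ itself. Thus $F\sub U$. For any $e\in U$ and any $\ve$, it follows that
\[
\ve\sub\ker(e)\ \Leftrightarrow\ e\leq\id_\ve\ \Leftrightarrow\ \ve\sub\coker(e).
\]
By \eqref{e:P} we have $U\sub P$, and so $U=P$.

\medskip\noindent\emph{Type $N$.} Both $\Up$ and $\Low$ are order-reversing isomorphisms from $U$ to the poset of families of pairwise disjoint non-empty subsets of $X$. So $\Up(e)\mapsto\Low(e)$ is an automorphism of this poset. It permutes the atoms $\{C\}$, and therefore acts memberwise by a permutation $\pi$ of the non-empty subsets of $X$.

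Two distinct subsets are disjoint precisely when they lie in a common family, so $\pi$ and $\pi^{-1}$ preserve disjointness. They then preserve inclusion, because $C\sub D$ if and only if every set disjoint from $D$ is disjoint from $C$. In particular, $\pi$ sends each singleton $\{x\}$ to a singleton $\{y\}$. The element $e\in U$ with $\Up(e)=\{\{x\}\}$ then has trivial kernel and cokernel, so $x=y$ by \eqref{e:P}.

Thus $\pi$ fixes all singletons and preserves inclusion in both directions, so it is the identity. Every $e\in U$ now satisfies $\Up(e)=\Low(e)$, and hence $\ker(e)=\coker(e)$. By \eqref{e:P} we have $U\sub P$, and so $U=N$.
\epf

\begin{rem}
The structure $P$ is the familiar one arising from the involution, with $\al^+=\al\al^\circ$. We have not found $N$ in the literature. It is the least DRC structure containing $E$, so it measures exactly how far $E$ must be enlarged to repair the failure observed in \cite[Remark 4.9]{EG}.
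\end{rem}

\section{Identities}\label{s:id}

In this section and the next, $\P_X$ carries the operations of Theorem \ref{t:EG}. Let $\V$ and $\Vfd$ be the varieties of $(2,1,1)$-algebras generated by all the $\P_X$ and by all the $\Pfd_X$, respectively. Note that $\Vfd$ contains every inverse semigroup.

\subsection{A criterion}

Following Kambites \cite{Kam1}, we attach to each term $t$ a tree $\Ga_t$. Its edges are directed and labelled by variables, and it has a \emph{start} vertex and an \emph{end} vertex.
\begin{itemize}[leftmargin=5mm]
\item For a variable $a$, the tree $\Ga_a$ is one $a$-edge from start to end.
\item $\Ga_{st}$ is obtained by gluing the end of $\Ga_s$ to the start of $\Ga_t$.
\item $\Ga_{t^+}$ is $\Ga_t$ with the end moved to the start, and $\Ga_{t^*}$ is $\Ga_t$ with the start moved to the end.
\end{itemize}
Consider any finite labelled tree with at least one edge, and with the same vertex as start and end. This is $\Ga_t$ for a term $t$ of linear length, all of whose values lie in $F$. Indeed, multiply together a factor $(au)^+$ for each $a$-edge leaving the start, and a factor $(ua)^*$ for each $a$-edge entering it. Here $u$ is obtained recursively from the subtree beyond that edge, and is omitted at a leaf.

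Let $\al=(\al_a)$ be an assignment of elements of $\P_X$ to the variables, and let $\Ga$ be a labelled tree with vertex set $V$. We define a graph $\Ga[\al]$ on $V\times X$. For each $a$-edge $v\to w$, place a copy of $\al_a$ with upper points $\{v\}\times X$ and lower points $\{w\}\times X$, and join any two points in the same block.

\begin{lemma}\label{l:eval}
Let $\Ga_t$ have start $p$ and end $q$. Two points of $X\cup X'$ lie in the same block of $t(\al)$ if and only if their images under $x\mapsto(p,x)$, $x'\mapsto(q,x)$ lie in the same component of $\Ga_t[\al]$.
\end{lemma}

\pf
Use induction on $t$. Gluing trees corresponds to forming a product graph. Moving the end to the start replaces a partition $\be$ by $\id_{\ker(\be)}$, and dually.
\epf

Next we associate a \emph{generic assignment} $\ga$ to a tree $\Ga$ with vertex set $V$. Its base set $X$ is the set of all functions $\phi:V\to\{0,1\}$. Given a variable $a$, list the $a$-edges of $\Ga$ as $v_i\to w_i$ for $1\leq i\leq k$. Give the upper point $\phi$ the \emph{key} $(\phi(v_i))_i$, and the lower point $\phi'$ the key $(\phi(w_i))_i$. Two points lie in the same block of $\ga_a$ precisely when they have the same key.

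This combines the canonical instances of Chandra and Merlin \cite{CM} with the use of two-colourings to represent partitions, for which see \cite{EJK}.

\begin{prop}\label{p:crit}
Let $s$ and $t$ be terms. Let $\Ga_s$ have start $p$, end $q$ and generic assignment $\ga$. The following are equivalent:
\ben
\item $t(\al)$ refines $s(\al)$ for every assignment $\al$ in every partition monoid;
\item the colouring $\phi\mapsto\phi(p)$, $\phi'\mapsto\phi(q)$ is constant on each block of $t(\ga)$.
\een
Thus $s=t$ holds in $\V$ if and only if \textup{(ii)} holds for both $(s,t)$ and $(t,s)$.
\end{prop}

\pf
The colouring $(v,\phi)\mapsto\phi(v)$ is constant on the components of $\Ga_s[\ga]$. So the colouring in (ii) is constant on the blocks of $s(\ga)$, and (i) implies (ii).

Assume (ii). Let $\al$ be an assignment in $\P_Y$, and take two points in different blocks of $s(\al)$. Choose a $\{0,1\}$-colouring $c$ of $\Ga_s[\al]$ that is constant on components and gives these points different colours. Define $h(y)=c(-,y)$ and $h(y')=h(y)'$ for $y\in Y$.

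Points in the same block of $\al_a$ are sent by $h$ to points with the same key. So $(v,y)\mapsto(v,h(y))$ maps components of $\Ga_t[\al]$ into components of $\Ga_t[\ga]$. By Lemma \ref{l:eval}, $h$ maps blocks of $t(\al)$ into blocks of $t(\ga)$. In the colouring of (ii), $h(y)$ has colour $c(p,y)$ and $h(y')$ has colour $c(q,y)$. Our two points therefore have images in different blocks of $t(\ga)$, and so they lie in different blocks of $t(\al)$.
\epf

The proof of (ii) from (i) uses only one finite partition monoid. Moreover, $\P_Y$ embeds in $\P_X$ for $Y\sub X$, by adding blocks $\{x,x'\}$. Hence $\V$ is generated by the finite partition monoids, and also by any one infinite partition monoid.

\subsection{One-sided identities}

A \emph{morphism} of trees is a map of directed graphs preserving labels, start and end. We use the following form of Kambites' description of free left Ehresmann semigroups \cite{Kam2} (see also \cite{KK}). Terms $s$ and $t$ in $\cdot$ and ${}^+$ are equal in every left Ehresmann semigroup if and only if there are morphisms $\Ga_s\to\Ga_t$ and $\Ga_t\to\Ga_s$.

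\begin{thm}\label{t:one}
An identity in $\cdot$ and ${}^+$ holds in $\V$ if and only if it holds in every left Ehresmann semigroup. The dual statement holds for $\cdot$ and ${}^*$.
\end{thm}

\pf
Suppose $s=t$ holds in $\V$. By symmetry it suffices to find a morphism $\Ga_t\to\Ga_s$. Let $z$ be a new variable, and put $s_1=(sz)^+$ and $t_1=(tz)^+$. A morphism $\Ga_{t_1}\to\Ga_{s_1}$ must preserve the unique $z$-edge, and so restricts to a morphism $\Ga_t\to\Ga_s$.

Let $\Ga=\Ga_{s_1}$ have vertex set $V$ and generic assignment $\ga$. Since ${}^*$ does not occur, all edges point away from the start. So each vertex has at most one incoming edge. For $A\sub V$, let $e_A\in F$ correspond to the equivalence ``agree on $A$''. Then $e_Ae_B=e_{A\cap B}$, and $e_A$ determines $A$. We claim that
\[
(\ga_ae_B)^+=e_A,\qquad\text{where $A$ is the set of sources of $a$-edges with target in $B$.}
\]
Let $v\to w$ be such an edge. Colour the top row of the product graph of $\ga_a$ and $e_B$ by evaluation at $v$, and the other two rows by evaluation at $w$. This colouring is constant on components, so functions related by $\ker(\ga_ae_B)$ agree on $A$.

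For the converse, given $\phi$, put $\tilde\phi(w)=\phi(v)$ if there is an $a$-edge $v\to w$, and $\tilde\phi(w)=0$ if no $a$-edge enters $w$. Then $\phi$ and $\tilde\phi'$ share a block of $\ga_a$. If $\phi$ and $\psi$ agree on $A$, then $\tilde\phi$ and $\tilde\psi$ agree on $B$, so $(\phi,\psi)\in\ker(\ga_ae_B)$. This proves the claim.

Now let $u$ be any term in $\cdot$ and ${}^+$. By Lemma \ref{l:eval}, the value of $u^+$ depends only on its tree. Decomposing that tree at its start and using the claim inductively, we obtain $u^+(\ga)=e_{A(u)}$. Here $A(u)$ is the set of images of the start of $\Ga_u$ under label-preserving maps of directed graphs $\Ga_u\to\Ga$. Since $s_1(\ga)=t_1(\ga)$, we have $A(sz)=A(tz)$. The first set contains the start of $\Ga$, hence so does the second, as required.
\epf

\subsection{Two-sided identities}

When both unary operations are present, the law $\al\al^\circ\al=\al$ leaves a trace, although the involution is not in the signature. For a term $u$ and a variable $y$, put
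\[
u\tr y=(uy)^*\qquad\text{and}\qquad u\tr\bar y=(yu)^+.
\]
Extend this letter by letter to words $w$ in the symbols $y$ and $\bar y$. Let $\bar w$ be obtained by reversing $w$ and interchanging each $y$ with $\bar y$.

For $e\in F$ we have $(\al e)^+=(e\al^\circ)^*$, and also $((e\al)^*\be)^*=(e\al\be)^*$. Hence $e\tr w=(e\omega)^*$, where $\omega$ is the value of $w$ when $\bar y$ is read as $y^\circ$. Since $\omega\omega^\circ\omega=\omega$, the variety $\V$ satisfies
\begin{equation}\label{e:zig}
x^*\tr w\bar ww=x^*\tr w\qquad\text{for every word $w$.}
\end{equation}

Let $\B_Y$ be the Ehresmann monoid of binary relations on $Y$ \cite[Section 3]{EG}. Here $\rho^+$ and $\rho^*$ are the partial identities on the domain and range of $\rho$, and $\rho^\circ$ is the converse. The formula $e\tr w=(e\omega)^*$ holds in $\B_Y$ for partial identities $e$, by the same argument. Put $W=\{1,2,3\}$, and define
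\[
f=\{(1,1),(1,2),(3,3)\}\qquad\text{and}\qquad g=\{(1,1),(3,2),(3,3)\}.
\]

\begin{lemma}\label{l:T}
Let $T_f$ be the subalgebra of $\B_W$ generated by $f$ and the partial identities, and define $T_g$ likewise. Then $T_f,T_g\in\Vfd$.
\end{lemma}

\pf
Interchanging $1$ and $3$ shows that $T_f\cong T_g$. Restriction embeds $T_f$ in $T\times\B_{\{3\}}$, where $T\sub\B_{\{1,2\}}$ is generated by $\{(1,1),(1,2)\}$ and the partial identities. Since $\B_{\{3\}}$ is inverse, it suffices to treat $T$.

Let $X=\{p,q,r\}$. Let $S$ be the subalgebra of $\Pfd_X$ consisting of the partitions in which $p$ shares a block with $p'$, and $q$ with $q'$. For $\al\in S$, let $\hat\al$ be the set of $(i,j)\in\{1,2\}^2$ for which the colouring
\[
p,p'\mapsto1,\qquad q,q'\mapsto2,\qquad r\mapsto i,\qquad r'\mapsto j
\]
is constant on each block of $\al$.

Such a colouring is constant on the blocks of $\al\be$ precisely when it extends to a colouring of the product graph that is constant on components. Any such extension gives $p''$ and $q''$ the colours $1$ and $2$. Hence $\widehat{\al\be}=\hat\al\hat\be$. Similarly, $i$ lies in the domain of $\hat\al$ precisely when the colouring of the upper points is constant on $\ker(\al)$-classes. So ${}^+$ is preserved, and dually so is ${}^*$.

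The image of this homomorphism contains $T$. Indeed, $F$ maps onto the partial identities, and $\{\{p,r,p'\},\{q,q'\},\{r'\}\}$ maps to $\{(1,1),(1,2)\}$.
\epf

\begin{thm}\label{t:NFB}
No variety $\mathbf W$ with $\Vfd\sub\mathbf W\sub\V$ has a basis of identities in finitely many variables. In particular, $\V$ and $\Vfd$ are not finitely based.
\end{thm}

\pf
For each $n\geq1$ we construct an algebra $M_n\notin\V$ such that every subalgebra with fewer than $2n$ generators lies in $\Vfd$. Then $M_n$ satisfies every identity of $\mathbf W$ in fewer than $2n$ variables, but $M_n\notin\mathbf W$, and the theorem follows.

Let $I=\{0,\ldots,2n\}$. For $i,j\in I$ and $\rho\in\B_W$, define a relation on $I\times W$ by
\[
[i,\rho,j]=\set{((i,u),(j,v))}{(u,v)\in\rho}.
\]
For a subalgebra $T$ of $\B_W$, let $T^I$ consist of $\varnothing$ and all $[i,\rho,j]$ with $\rho\in T$. This is a homomorphic image of the direct product of $T$ and the Brandt semigroup $(I\times I)\cup\{0\}$, via $(\rho,(i,j))\mapsto[i,\rho,j]$ and $(\rho,0)\mapsto\varnothing$. The Brandt semigroup is inverse, so Lemma \ref{l:T} gives $T_f^I,T_g^I\in\Vfd$.

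For $1\leq k\leq2n$, let $i_k$ and $j_k$ be the even and odd members of $\{k-1,k\}$, respectively. Put $h_1=f$, $h_{2n}=g$, and $h_k=\id_W$ for all other $k$. Let $M_n$ consist of the relations
\[
[i,\id_A,i]\qquad\text{and}\qquad[i_k,\id_Ah_k\id_B,j_k]\qquad(i\in I,\ 1\leq k\leq2n,\ A,B\sub W).
\]
A non-empty relation of the second kind is said to have \emph{level} $k$. Any product of two relations of the second kind is empty, by parity. It follows that $M_n$ is a subalgebra of $\B_{I\times W}$, and that an element of level $k$ can be generated only by using a generator of level $k$.

To see that $M_n\notin\V$, take $w=y_1\bar y_2y_3\cdots y_{2n-1}\bar y_{2n}$, with $y_k=[i_k,h_k,j_k]$ and $x=[0,\id_{\{3\}},0]$. The value of $w$ is $[0,fg^\circ,2n]$, and $fg^\circ=\{(1,1),(1,3),(3,3)\}$. The left side of \eqref{e:zig} is then $[2n,\id_{\{1,3\}},2n]$, while the right side is $[2n,\id_{\{3\}},2n]$.

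Finally, a subalgebra with fewer than $2n$ generators has no element of level $k$, for some $k$. None of its elements relates a point of $\{0,\ldots,k-1\}\times W$ to a point of $\{k,\ldots,2n\}\times W$, in either direction. Restricting to these two sets embeds the subalgebra in $T_f^I\times T_g^I\in\Vfd$.
\epf

\subsection{Complexity}

Consider bits $x_1,\ldots,x_n$, where $n\geq1$. A \emph{rule} is a triple $(i,J_0,J_1)$ with $J_0,J_1\sub\{1,\ldots,n\}\sm\{i\}$. It allows $x_i$ to be changed whenever $x_j=0$ for all $j\in J_0$ and $x_j=1$ for all $j\in J_1$. The problem \textsc{Flip} asks, for a given list of rules, whether $(1,\ldots,1)$ is reachable from $(0,\ldots,0)$.

\begin{lemma}\label{l:flip}
\textsc{Flip} is \textup{PSPACE}-hard.
\end{lemma}

\pf
Consider a cubic graph with edge weights in $\{1,2\}$. An orientation is \emph{legal} if every vertex has incoming weight at least $2$. Hearn and Demaine \cite{HD} proved that the following problem is PSPACE-complete: given a legal orientation and a target edge, decide whether that edge can eventually be reversed by single-edge reversals through legal orientations.

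Use one bit per edge, recording whether it differs from its initial orientation. The legality of a reversal depends on at most four other edges, so at most $16$ rules per edge describe all legal reversals. Add one further bit, a rule allowing it to change when the target bit is $1$, and rules allowing every other bit to change when the new bit is $1$. Then $(1,\ldots,1)$ is reachable precisely when the target edge can be reversed.
\epf

Partitions can test only whether two bits are equal, and the tests must be arranged in a tree. So we first recast \textsc{Flip} in those terms. Given an instance, let $\Theta$ be the tree with vertex set
\[
K=\{r,z,u_1,\ldots,u_n,c_1,\ldots,c_n\}
\]
and edges $rz$, $ru_j$ and $u_jc_j$ for $1\leq j\leq n$. A \emph{state} is a function $K\to\{0,1\}$. An edge is \emph{flat} in a state if its ends have the same value. A \emph{move} $(v,L)$ changes the value at $v$, and is permitted when all edges in $L$ are flat. We allow the following moves:
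\begin{enumerate}[label=\textup{(\alph*)},leftmargin=9mm]
\item $v=r$, and $L$ consists of all the $u_jc_j$;
\item $v=z$, and $L$ consists of all the $ru_j$ and all the $u_jc_j$;
\item $v=u_i$ and $L=\{rz\}\cup\set{u_jc_j}{j\in J_0}\cup\set{ru_j}{j\in J_1}$, for each rule $(i,J_0,J_1)$;
\item $v=c_i$, and $L$ consists of $rz$ and all the $ru_j$, for each $i$.
\end{enumerate}
In every case $L$ is non-empty and contains no edge incident with $v$.

\begin{lemma}\label{l:game}
The two constant states are connected by moves if and only if the instance of \textsc{Flip} is positive.
\end{lemma}

\pf
We use the name of a vertex for its value, and work modulo $2$. Put $x_j=u_j+c_j$. Suppose $z=r$ and $c_j\neq r$ for all $j$. Then $u_jc_j$ is flat precisely when $x_j=0$, and $ru_j$ is flat precisely when $x_j=1$. So in such a state the moves (c) act on $x=(x_1,\ldots,x_n)$ exactly as the rules do.

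Suppose the instance is positive, and begin in the constant state $0$. Change $z$, and then $r$. Use moves (c) to make every $u_j$ equal to $1$, and then moves (d) to do the same for every $c_j$.

Suppose the instance is negative. Call a state \emph{marked} if either
\begin{itemize}[leftmargin=5mm]
\item $z\neq r$, and some $u_j$ or $c_j$ differs from $r$; or
\item $z=r$, every $c_j$ differs from $r$, and $x$ is reachable from $(0,\ldots,0)$.
\end{itemize}
The states on both sides of a move (b) are unmarked. The same is true for (d), since a marked state there would have $x=(1,\ldots,1)$. A move (c) preserves markedness in both directions, by the first paragraph and the reversibility of the rules.

On both sides of a move (a) we have $u_j=c_j$ for all $j$. The state with $r=z$ is marked if and only if every $c_j$ differs from $z$. The state with $r\neq z$ is marked if and only if some $c_j$ equals $z$. So exactly one of the two is marked.

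Thus $r+m$ is invariant under all moves, where $m=1$ for marked states and $m=0$ otherwise. The constant states are unmarked, so this invariant separates them.
\epf

\begin{thm}\label{t:PSPACE}
Deciding whether a given identity holds in $\V$ is \textup{PSPACE}-complete.
\end{thm}

\pf
In Proposition \ref{p:crit}, the vertices of $\Ga_t[\ga]$ have descriptions of polynomial length, and adjacency can be tested in polynomial time. A path witnessing the failure of (ii) can therefore be guessed one vertex at a time in polynomial space. By Savitch's theorem \cite{Sav}, the problem lies in PSPACE.

For hardness, take an instance of \textsc{Flip}, with $\Theta$ and $K$ as above. We build two trees, using a variable $a_\ell$ for each edge $\ell$ of $\Theta$, and a variable $b_v$ for each $v\in K$.

The tree $\Ga$ contains $K$, and has $r$ as its start and end. For each $\ell$, draw an $a_\ell$-edge from each vertex of $K$ to a new vertex; these new vertices are distinct, except that the two ends of $\ell$ share one. For each $v$, draw a $b_v$-edge from each vertex of $K\sm\{v\}$ to a new leaf. The result is a subdivision of $\Theta$ with extra leaves, so it is a tree.

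For the second tree $\Ga'$, an \emph{$\ell$-link} between two vertices is a pair of $a_\ell$-edges from them to a new common vertex. Begin with a vertex $p$, which is the start and end. Join it to a vertex $o$ by a chain of links, one for each edge of $\Theta$. For each move $(v,L)$, attach at $o$ a new chain of links, one for each $\ell\in L$, and draw a $b_v$-edge from its far end to a new leaf. Call the ends of links the \emph{main} vertices.

In polynomial time we obtain terms $s$ and $t$, with values in $F$, such that $\Ga_s=\Ga$ and $\Ga_t=\Ga'$. An assignment satisfies $s=st$ precisely when the value of $t$ refines that of $s$. Let $\ga$ be generic for $\Ga$. By Proposition \ref{p:crit}, $s=st$ fails in $\V$ if and only if some $(p,\phi)$ and $(p,\psi)$ with $\phi(r)\neq\psi(r)$ are connected in $\Ga'[\ga]$.

We now describe this connectivity. For $a_\ell$, the key of an upper point $\phi$ is the state $\phi|_K$, and the keys of lower points are exactly the states in which $\ell$ is flat. For $b_v$, the key of $\phi$ is its restriction to $K\sm\{v\}$. Every main vertex $q$ is the source of some $a_\ell$-edge, so the component of $(q,\phi)$ depends only on $q$ and the state $\phi|_K$. Consequently, connectivity between such pairs is generated by two kinds of step:
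\begin{itemize}[leftmargin=5mm]
\item crossing an $\ell$-link without changing the state, provided $\ell$ is flat;
\item changing the value at $v$, while at the source of a $b_v$-edge.
\end{itemize}
A walk from $p$ can reach $o$ only in a constant state, and can return to $p$ from $o$ only in a constant state. The state changes only at the far end of the chain for some move $(v,L)$. That end can be reached from $o$ precisely when all edges of $L$ are flat, and they remain flat when $v$ is changed. So the changes of state available are exactly the permitted moves.

Hence $s=st$ fails in $\V$ if and only if the two constant states are connected by moves. The result follows from Lemmas \ref{l:flip} and \ref{l:game}, since PSPACE is closed under complementation.
\epf

\section{Embeddings}\label{s:emb}

We turn to the question in \cite[Subsection 4.5]{EG}: does every (regular) right-restriction Ehresmann semigroup embed in some $\Pfd_X$, as a $(2,1,1)$-algebra or in another signature? With multiplication alone the answer is yes, since $\T_X\sub\Pfd_X$. Once a unary operation is included, a zero element imposes a strong constraint.

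\begin{prop}\label{p:zero}
Let $S$ be a $U$-Ehresmann semigroup with a zero belonging to $U$. Fix a signature consisting of multiplication and at least one of ${}^+$ and ${}^*$. In this signature, the following are equivalent:
\ben
\item $S$ embeds in some $\P_X$;
\item $S$ embeds in some $\Pfd_X$;
\item $S$ embeds in an inverse semigroup.
\een
\end{prop}

\pf
Since inverse semigroups embed in the monoids $\J_X\sub\Pfd_X$, we have (iii)$\Rightarrow$(ii)$\Rightarrow$(i). Assume (i). As $0=0^+=0^*$, the zero maps to some $\id_\ve$. Every $\al$ in the image then satisfies $\al\id_\ve=\id_\ve=\id_\ve\al$. Thus $\Up(\al)\sub\Up(\id_\ve)=\varnothing$, and dually $\Low(\al)=\varnothing$. So the image lies in the inverse monoid $\J_X$.
\epf

\begin{cor}\label{c:no}
There is a finite regular right-restriction Ehresmann monoid with no embedding in any $\P_X$ that preserves multiplication and at least one of ${}^+$ and ${}^*$.
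\end{cor}

\pf
Take the monoid $\PT_2^\circ$ of converses of partial transformations of a two-element set. It is regular, and is right-restriction with respect to the partial identities \cite[Section 3]{EG}, which include its zero. Its idempotents do not commute, so it embeds in no inverse semigroup.
\epf

For the next result we use a theorem of Gould and Kambites \cite{GK}, deduced from work of Steinberg \cite{Ste}: it is undecidable whether a finite ample semigroup embeds as a full subsemigroup of an inverse semigroup. Here \emph{full} means containing all the idempotents. All we need to know about an ample semigroup $S$ is that it is a restriction semigroup with respect to its set $E(S)$ of all idempotents.

\begin{cor}\label{c:undec}
It is undecidable whether a finite restriction semigroup embeds as a $(2,1,1)$-algebra in some $\P_X$. The same holds for $\Pfd_X$.
\end{cor}

\pf
Let $S$ be finite and ample. If $S$ is a full subsemigroup of an inverse semigroup, then $aa^{-1}$ is the least idempotent left identity of $a$ in $S$. So $aa^{-1}=a^+$, and dually, which makes $S$ a $(2,1,1)$-subalgebra. Conversely, suppose $S$ is a $(2,1,1)$-subalgebra of an inverse semigroup. For $a\in S$, the set $E(S)$ contains $aa^{-1}$ and $a^{-1}a$, and is closed under $e\mapsto aea^{-1}=(ae)^+$ and $e\mapsto a^{-1}ea=(ea)^*$. So $S$ is full in the inverse subsemigroup it generates.

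Thus $(2,1,1)$-embeddability of $S$ in an inverse semigroup is undecidable. Adjoin to $S$ a new zero with $0^+=0^*=0$. This gives a finite restriction semigroup, and does not affect such embeddability. Now apply Proposition \ref{p:zero}.
\epf

\section{Other diagram monoids}\label{s:other}

Let $Y=X\cup\{\infty\}$, where $\infty\notin X$. The \emph{rook partition monoid} $\RP_X$ consists of the elements of $\P_Y$ in which $\infty$ and $\infty'$ share a block. The \emph{partial Brauer monoid} $\PB_X$ consists of the elements of $\P_X$ whose blocks have size at most $2$. For finite $X$, those with all blocks of size $2$ form the \emph{Brauer monoid}.

East and Gray \cite[Section 5]{EG} showed that $\RP_X$ is Ehresmann with respect to the semilattice $G$ of idempotents of $\J_Y$, and that $\PB_X$ is not $E$-Ehresmann for $|X|\geq2$. They also remarked that they knew of no non-trivial Ehresmann structure on $\T_X$.

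\begin{thm}\label{t:other}
Suppose $S$ is left or right $U$-Ehresmann.
\ben
\item If $S=\RP_X$ and $|X|\geq2$, then $U=\{1\}$ or $U=G$.
\item If $S$ is $\PB_X$ or the Brauer monoid on $X$, and $|X|\geq3$, then $U=\{1\}$.
\item If $S=\T_X$ and $|X|\geq3$, then $U=\{1\}$.
\een
\end{thm}

\pf
In (i) and (ii), the involution allows us to assume that $S$ is left $U$-Ehresmann. Note that an idempotent with full domain and trivial kernel is a left identity for $1$, and so equals $1$.

\medskip\noindent(i). Suppose some $e\in U$ has $\Up(e)\neq\varnothing$. Repeat the proof of Lemma \ref{l:all}(ii), but place $\infty'$ in the block of $\al$ containing $\infty$. Then $\al\in\RP_X$, and we still have $\al\be\leqR e$. So $\Up(\be^+)=\Up(\be)$ for all $\be\in\RP_X$. As $|X|\geq2$, this contradicts Lemma \ref{l:comm}(i). Hence $U\sub\Pfd_Y$.

If $U\neq\{1\}$, choose $e\in U$ and $(x,y)\in\ker(e)$ with $x\neq y,\infty$. Let $\be\in\RP_X$, and let $(u,v)\in\ker(\be)$ with $u\neq v,\infty$. Let $\al$ have blocks $\{x,u'\}$, $(Y\sm\{x\})\cup\{v',\infty'\}$ and lower singletons. Then $\ker(\al\be)=\nabla$, so $\al\be\leqR e$. By \eqref{e:key} we have $(x,y)\in\ker(\al\be^+)$, so $u$ is $\ker(\be^+)$-related to $v$ or to $\infty$.

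Taking $v=\infty$ shows that $\infty$ has the same class under $\ker(\be)$ and $\ker(\be^+)$. For $u$ outside this class, we conclude that $(u,v)\in\ker(\be^+)$. Thus $\ker(\be^+)=\ker(\be)$, and Lemma \ref{l:comm}(ii) gives $U=G$.

\medskip\noindent(ii). Suppose $e\in U$ has a block $\{x,y\}\sub X$ with $x\neq y$. Choose a third point $z$, and let $\tau$ be the transposition of $y$ and $z$. Since $\tau(\tau e)=e$, \eqref{e:key} gives $\tau(\tau e)^+\leqR e$. So $(\tau e)^+$ has the block $\{x,z\}$, contradicting Lemma \ref{l:comm}(i). Hence all elements of $U$ have trivial kernel, which settles the Brauer case.

In $\PB_X$, suppose $e\in U$ has a block $\{x\}$. Let $\be$ have a block $\{x,y\}\sub X$ with $x\neq y$, and let $\al$ have the block $\{x,x'\}$ and otherwise singletons. All upper points are singleton blocks of $\al\be$, so $\al\be\leqR e$. By \eqref{e:key}, $\{x\}$ is a block of $\al\be^+$, so $x\notin\dom(\be^+)$. Since $\Up(\be^+)\sub\Up(\be)$, the set $\{x,y\}$ is a block of $\be^+$, which we have excluded. So every element of $U$ has full domain, and $U=\{1\}$.

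\medskip\noindent(iii). Suppose $1\neq e\in U$. In the left case, $e$ has a non-trivial kernel, and the partition $\al$ in the proof of Lemma \ref{l:all}(i) lies in $\T_X$. So every equivalence is the kernel of an element of $U$. Lemma \ref{l:comm}(ii) gives $U=F$, which is not contained in $\T_X$.

In the right case, choose $x$ in the image of $e$, and $y$ outside it. Let $\kappa$ be the constant map with value $u$, so that the image of $\kappa^*$ contains $u$. Suppose it also contains some $v\neq u$, and choose $\al\in\T_X$ with $u\mapsto x$ and $v\mapsto y$. Then $\kappa\al\leqL e$ but $\kappa^*\al\not\leqL e$, contrary to the dual of \eqref{e:key}. So $\kappa^*=\kappa$, and $U$ contains all the constant maps. These do not commute, a contradiction.
\epf

We finish with three problems that the results above leave open.
\begin{itemize}[leftmargin=5mm]
\item Classify the Ehresmann and DRC structures on the planar diagram monoids.
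\item Find a transparent infinite basis for $\V$. Do the Ehresmann axioms and \eqref{e:zig} suffice?
\item Is embeddability in some $\Pfd_X$ decidable for finite \emph{regular} right-restriction Ehresmann semigroups?
\end{itemize}

\end{document}
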